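\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{assumption}{Assumption}

\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\Adv}{\mathrm{Adv}}
\newcommand{\Col}{\mathrm{Col}}

\begin{document}

\title{Tight security of hash-then-sum with any number of permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The hash-then-sum construction builds a pseudorandom function from $n$-bit permutations. It hashes the message with $r$ independent universal hash functions, applies an independent random permutation to each hash value, and outputs the XOR of the results. Iwata and Minematsu \cite{IM16} proved security up to about $2^{rn/(r+1)}$ queries. For $r=2$ the true threshold is $2^{3n/4}$, by an attack in \cite{LNS18} and a proof in \cite{KLL20}. We determine the threshold for every $r\ge 2$. If the hash functions are $\delta$-almost universal, then an adaptive adversary making $q$ queries has advantage $O_r(q\,\delta^{1-2^{-r}})$. For polynomial hashing, $O(2^{(1-2^{-r})n})$ queries suffice to distinguish. Three permutations therefore give $7n/8$ bits of security and four give $15n/16$. The proof compares the conditional probabilities of different answers to a query by means of a recursively constructed local modification of the permutations.
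\end{abstract}

\section{Introduction}

This paper concerns the keyed function
\begin{align}\label{eq:F}
F(M)=\pi_1(H_1(M))\oplus\cdots\oplus\pi_r(H_r(M)),
\end{align}
where the $H_i$ are secret universal hash functions with $n$-bit values and the $\pi_i$ are secret random permutations, which model a block cipher under independent keys. The question is how many queries are needed to tell $F$ from a random function. With one permutation about $2^{n/2}$ queries are enough. Adding several terms is a standard way to obtain message authentication codes that remain secure past this birthday bound.

The case $r=2$ is known as double-block hash-then-sum \cite{DDNP18}, and Yasuda's SUM-ECBC \cite{Yas10} is an early instance. The first proofs gave security up to $2^{2n/3}$ queries. Leurent, Nandi and Sibleyras \cite{LNS18} then found attacks with $O(2^{3n/4})$ queries, and Kim, Lee and Lee \cite{KLL20} proved that this exponent is correct. For general $r$ the construction was analyzed by Iwata and Minematsu \cite{IM16}, who used it in the authenticated encryption scheme GCM-SIV$r$ and proved security up to about $2^{rn/(r+1)}$ queries. To our knowledge this has remained the best bound for every $r\ge3$, with no matching attack. In particular, three permutations were not known to give a better exponent than two. We show that the correct exponent is $1-2^{-r}$. Thus each further permutation halves the distance to full $n$-bit security, and $r$ permutations achieve the exponent for which \cite{IM16} requires $2^r-1$.

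Without the hash functions, the sum of permutations is well understood, through the work of Lucks \cite{Luc00}, the chi-squared method of Dai, Hoang and Tessaro \cite{DHT17}, and Fourier analysis \cite{Ebe17, Din24}. Hashing makes the problem harder because different queries may use the same value of a permutation. For $r=2$ and $q\le 2^{3n/4}$ only about $2^{n/2}$ queries do so. The proof in \cite{KLL20} treats them by Patarin's mirror theory, which counts solutions with distinct entries of linear equations in two unknowns each (see \cite{CDNPS23}). In our range the equations have $r$ unknowns, far more than $2^{n/2}$ of them share an unknown, and one unknown may occur in exponentially many equations.

We avoid counting all solutions. As in \cite{DHT17}, we bound the distance of each answer from uniform, given the earlier answers. To do so we change a few values of the permutations so that the new answer is shifted and the old ones are preserved. The change is found by peeling off messages with unshared hash values, a familiar device for sums of random \emph{functions} \cite{Sie04, BHKN13}. The exponent $2^{-r}$ comes from a repeated squaring of collision rates, as in the multilevel hashing of Broder and Karlin \cite{BK90}. The main work is to keep the modified maps injective while assuming only a bound on pairwise hash collisions. The matching attack replaces the quadruples of \cite{LNS18} by cubes of dimension $r$.

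Section \ref{sec:def} contains the definitions and the two main theorems. In Section \ref{sec:prelim} we reduce the security bound to two technical statements and give the attack. The technical statements are proved in Sections \ref{sec:hash} and \ref{sec:step}, and Section \ref{sec:concl} lists some remaining questions.

\section{Definitions and Main Result}\label{sec:def}

Let $N=2^n$ and identify $\{0,1\}^n$ with the field $\F$ of order $N$, so that $+$ is XOR. Let $\mathcal M$ be a finite set of messages. The integer $r\ge2$ is fixed, $[r]=\{1,\dots,r\}$, and all implied constants depend only on $r$. We write $a_+=\max(a,0)$. The total variation distance between two laws is $\|\mu-\mu'\|=\frac12\sum_\omega|\mu(\omega)-\mu'(\omega)|$. The uniform law on a finite set $\Omega$ is denoted by $\mathsf u$, and
\[
h(\mu)=1-\sum_{\omega\in\Omega}\sqrt{\mu(\omega)/|\Omega|}
\]
is the squared Hellinger distance from $\mu$ to $\mathsf u$. The Cauchy--Schwarz inequality gives $\|\mu-\mathsf u\|\le\sqrt{2h(\mu)}$.

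\begin{defin}
A random function $H:\mathcal M\to\F$ is \emph{$\delta$-almost universal} if $\PP(H(M)=H(M'))\le\delta$ for all $M\ne M'$.
\end{defin}

\begin{defin}
Let $F:\mathcal M\to\F$ be a random function and let $R:\mathcal M\to\F$ be uniformly random. Then $\Adv_F(q)$ is the maximum of
$|\PP(\mathcal A^F\text{ accepts})-\PP(\mathcal A^R\text{ accepts})|$
over all algorithms $\mathcal A$ that make at most $q$ adaptive queries. Running time is not restricted.
\end{defin}

\begin{assumption}\label{assume}
The function $F$ is given by (\ref{eq:F}), where $H_1,\dots,H_r,\pi_1,\dots,\pi_r$ are independent, each $\pi_i$ is a uniformly random permutation of $\F$, and each $H_i$ is $\delta$-almost universal, with $1/N\le\delta\le1$.
\end{assumption}

Our main result is the following security bound.

\begin{thm}\label{thm:main}
For every $r\ge2$ there is a constant $C_r$ such that, under Assumption \ref{assume}, for all $q\ge1$,
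\[
\Adv_F(q)\le C_r\,q\,\delta^{1-2^{-r}}.
\]
\end{thm}

The exponent cannot be improved, even for polynomial hashing of two blocks.

\begin{thm}\label{thm:attack}
Let $\mathcal M=\F^2$ and $H_i(m_1,m_2)=m_1\kappa_i^2+m_2\kappa_i$, where $\kappa_1,\dots,\kappa_r$ are independent and uniform in $\F$. Then Assumption \ref{assume} holds with $\delta=2/N$. For all sufficiently large $n$ and all $q\ge 9N^{1-2^{-r}}$ we have $\Adv_F(q)\ge 0.9$.
\end{thm}

\section{Preliminary technical results}\label{sec:prelim}

Put
\[
\epsilon=q\,\delta^{1-2^{-r}},\qquad \eta=2\sqrt{qn}/N .
\]
Since $\Adv_F(q)\le1$, it is enough to prove Theorem \ref{thm:main} when $\epsilon$ is below a small constant depending on $r$. We assume this in Theorems \ref{thm:hash} and \ref{thm:step} and their proofs. Because $\epsilon\ge1/N$ and $q\le\epsilon N^{1-2^{-r}}$, it follows that $N$ is large and
\begin{align}\label{eq:params}
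q\le N/2,\qquad \delta q\le\epsilon,\qquad N^{-1}\le\eta\le N^{-1/2},\qquad q\eta^2=O(\epsilon^2).
\end{align}

We first describe what is needed from the hash functions $H=(H_1,\dots,H_r)$. An \emph{input} is a pair $(i,a)\in[r]\times\F$, and $i$ is its \emph{lane}. A message $M$ \emph{contains} the $r$ inputs $z_i(M)=(i,H_i(M))$. For a set $Q$ of messages, $V(Q)$ is the set of inputs that they contain.

\begin{defin}
A set $K\subseteq Q$ is \emph{peelable} if it can be ordered as $P_1,\dots,P_k$, and two inputs of each $P_j$ can be chosen as its \emph{pivots}, so that every message of $Q$ containing a pivot of $P_j$ is among $P_1,\dots,P_j$. A peelable set always comes with such a choice, and $D(K)$ denotes its set of $2k$ pivots.
\end{defin}

No message outside $K$ contains a pivot of $K$. If $K$ and $K'$ are peelable, so is $K\cup K'$: list $K$ first and then the messages of $K'\setminus K$, in their order and with their pivots. With this choice $D(K\cup K')\subseteq D(K)\cup D(K')$.

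\begin{defin}
A \emph{move} for $M\in Q$ is a pair $(X,K)$, with $X\subseteq V(Q)$ and $K$ peelable, such that a message $P\in Q\setminus K$ contains an odd number of elements of $X$ if and only if $P=M$.
\end{defin}

Adding a constant to the permutation values on $X$ changes no answer outside $K\cup\{M\}$. The pivots will be used to control the answers in $K$.

\begin{defin}
A \emph{resolution} of $Q$ consists of the following data.
\begin{enumerate}
\item[(a)] A move $(X_M,K_M)$ for each $M\in Q$.
\item[(b)] A set $V_0$ of at most $r\delta^{-1/2}$ inputs, and for each $z\in V(Q)\setminus V_0$ a peelable set $K(z)$ that includes all messages of $Q$ containing $z$. Each message must lie in at most $(4r)^{r+1}$ of the sets $K(z)$, and at most $r\delta^{-3/4}$ inputs $z$ may satisfy $z\in D(K(z))$.
\end{enumerate}
The \emph{cost} of $M$ is
\[
c(M)=\delta^{1/2}|X_M|^2+(|K_M|-1)_+^2/N .
\]
Let $\Phi(Q,H)$ be the least value of $\min\{1,\sum_{M\in Q}c(M)\}$ over all resolutions, and let $\Phi(Q,H)=1$ if there is none.
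\end{defin}

\begin{thm}\label{thm:hash}
Under Assumption \ref{assume}, every fixed set $Q$ of $q$ messages satisfies $\EE\,\Phi(Q,H)=O(\epsilon^2)$.
\end{thm}

The second statement concerns the permutations. Fix $H$, distinct messages $M_1,\dots,M_q$, an index $t\le q$ and values $y_1,\dots,y_{t-1}\in\F$. Let $V=V(\{M_1,\dots,M_t\})$, and let $V_i$ be its part in lane $i$, for $i\in[r]$. An \emph{assignment} on a set of inputs is a map from that set to $\F$ which is injective on each lane. For an assignment $\sigma$ on $V$ write $\sigma(M)=\sum_i\sigma(z_i(M))$. We call $\sigma$ a \emph{solution} if $\sigma(M_s)=y_s$ for all $s<t$. We call it \emph{balanced} if
\[
\Big|\,|\sigma(V_i)\cap(\sigma(V_j)+\lambda)|-\frac{|V_i||V_j|}{N}\Big|\le\eta N
\qquad\text{for all } i\ne j\text{ in }[r]\text{ and all }\lambda\in\F .
\]
If solutions exist, let $\sigma$ be a uniformly random one. Let $\nu_t$ be the law of $\sigma(M_t)$, and let $p_t$ be the probability that $\sigma$ is not balanced.

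\begin{thm}\label{thm:step}
Suppose that solutions exist. Then for every resolution of $\{M_1,\dots,M_q\}$,
\[
h(\nu_t)=O\big(p_t+\eta^2+c(M_t)\big).
\]
\end{thm}

To add up these bounds we use a chain rule for the Hellinger distance. Inequalities of this kind appear in \cite{Jay09, FHQR24}. We prove the form that we need, in which the expectation is taken under the uniform law.

\begin{lem}\label{lem:chain}
Let $\mu(y)=\prod_{t=1}^q\mu_t(y_t\mid y_1,\dots,y_{t-1})$ be a law on $\F^q$, with a conditional law specified for every history. Put $h_t=h(\mu_t(\cdot\mid y_1,\dots,y_{t-1}))$ and $m=\EE\min\{1,\sum_th_t\}$, where $y$ is uniform. Then $\|\mu-\mathsf u\|\le10\sqrt m$.
\end{lem}

\begin{proof}
Let $\mu^*$ use $\mu_t$ at the steps with $h_1+\dots+h_t\le1/2$, and the uniform law at all later steps. Let $A$ be the sum of $h_t$ over the steps of the first kind. With all expectations taken for uniform $y$, we have $A\le1/2$, $\EE A\le m$ and $\EE A^2\le m/2$. Put $L=N^q\mu^*(y)$. Averaging over $y_q,\dots,y_1$ in turn shows that $\sqrt L\prod(1-h_t)^{-1}$ has mean $1$, the product being over the same steps. This product is at most $(1-A)^{-1}\le1+2A$. Since $\EE(\sqrt L-1)^2=2h(\mu^*)$,
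\[
h(\mu^*)=1-\EE\sqrt L\le2\,\EE A+2\,\EE\big[A\,|\sqrt L-1|\big]\le2m+2\sqrt{m\,h(\mu^*)} .
\]
Hence $h(\mu^*)\le8m$ and $\|\mu^*-\mathsf u\|\le4\sqrt m$. The laws $\mu$ and $\mu^*$ agree outside the event $\{\sum_th_t>1/2\}$, which has uniform probability at most $2m$. So $\|\mu-\mu^*\|\le2m+4\sqrt m$, and the lemma follows.
\end{proof}

Theorem \ref{thm:main} can now be deduced from Theorems \ref{thm:hash} and \ref{thm:step}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $q\le|\mathcal M|$ and that the adversary is deterministic and makes exactly $q$ distinct queries. A sequence of answers $y\in\F^q$ then determines the queries $M_1,\dots,M_q$, whose set we call $Q(y)$. The answers of a uniformly random function are uniform on $\F^q$.

Fix $H$, and let $\mu_H$ be the law of the answers of $F$. Given $y_1,\dots,y_{t-1}$, the map $(i,a)\mapsto\pi_i(a)$ on $V(\{M_1,\dots,M_t\})$ is a uniformly random solution. So the conditional law of $y_t$ is $\nu_t$.

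We can generate $\pi_i$ by listing $\F$ in a uniformly random order and taking the next entry whenever a new input of lane $i$ appears. The sets $\sigma(V_i)$ are then initial segments, of length at most $q$, of independent lists. For fixed lengths $v,v'$ and fixed $\lambda$, the intersection in the definition of balance has a hypergeometric size with mean $vv'/N$. By Hoeffding's inequality for sampling without replacement \cite{Hoe63}, it deviates from its mean by more than $s$ with probability at most $2e^{-2s^2/v}$. For $s=\eta N$ this is at most $2N^{-8}$. A union bound over lanes, lengths and $\lambda$ gives $\EE_{\mu_H}p_t=O(N^{-5})$. By Markov's inequality, the $\mu_H$-probability that $p_t>N^{-2}$ for some $t$ is $O(N^{-2})$.

Define $\mu'_H$ by using $\nu_t$ at every history that has solutions and satisfies $p_t\le N^{-2}$, and the uniform law at every other history. Then $\|\mu_H-\mu'_H\|=O(N^{-2})$. Let $h_t$ be as in Lemma \ref{lem:chain} for $\mu'_H$. For each $y\in\F^q$ we apply Theorem \ref{thm:step} to a best resolution of $Q(y)$, if there is one. With (\ref{eq:params}) this gives
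\[
\min\Big\{1,\sum_th_t\Big\}=O\big(\Phi(Q(y),H)+\epsilon^2\big).
\]
Now let $y$ be uniform and independent of $H$. Then $Q(y)$ is independent of $H$, so the right side has mean $O(\epsilon^2)$ by Theorem \ref{thm:hash}. Lemma \ref{lem:chain} and Jensen's inequality give $\EE_H\|\mu'_H-\mathsf u\|=O(\epsilon)$. The advantage is at most $\EE_H\|\mu_H-\mathsf u\|=O(\epsilon+N^{-2})=O(\epsilon)$.
\end{proof}

Before turning to the two technical theorems we give the attack, which does not depend on them.

\begin{proof}[Proof of Theorem \ref{thm:attack}]
Two distinct messages collide under $H_i$ only if $\kappa_i$ is a root of a nonzero polynomial of degree at most two. So we may take $\delta=2/N$.

Regard $W=\{0,1\}\times\F\subseteq\mathcal M$ as a vector space over $\{0,1\}$. The vector $u_i=(1,\kappa_i)$ satisfies $H_i(M+u_i)=H_i(M)$ for all $M$. With probability at least $1-2^r/N$ the vectors $u_1,\dots,u_r$ are linearly independent. In that case $F$ sums to zero over every coset of their span, since the terms of lane $i$ cancel in pairs $\{M,M+u_i\}$.

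The adversary selects each element of $W$ independently with probability $4N^{-2^{-r}}$. It rejects if more than $9N^{1-2^{-r}}$ elements are selected, which has probability $o(1)$, and otherwise queries them all. It accepts if there are linearly independent vectors $(1,\kappa'_1),\dots,(1,\kappa'_r)$ such that at least $r+1$ cosets of their span are fully selected, and the answers sum to zero on every fully selected coset.

For a uniformly random function, each of the at most $N^r$ candidates passes with probability at most $N^{-r-1}$. So the adversary accepts with probability at most $1/N$. For $F$, the number of fully selected cosets of the true span is binomial with mean $b=2^{1-r}4^{2^r}\ge\max\{128,2r+2\}$. By Chebyshev's inequality it is below $r+1$ with probability at most $4/b\le1/32$. The advantage is therefore at least $31/32-o(1)$.
\end{proof}

Theorems \ref{thm:main} and \ref{thm:attack} together determine the query complexity up to a constant factor.

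\begin{cor}
For fixed $r\ge2$ and the polynomial hash functions of Theorem \ref{thm:attack}, the least $q$ with $\Adv_F(q)\ge1/2$ is $\Theta(2^{(1-2^{-r})n})$ as $n\to\infty$.
\end{cor}

\section{Proof of Theorem \ref{thm:hash}}\label{sec:hash}

For $M,M'\in Q$ write $M'\sim_iM$ if $M'\ne M$ and $H_i(M')=H_i(M)$. For $A\subseteq Q$ let
\[
\Col_i(A)=\{M\in A:\ M'\sim_iM\text{ for some }M'\in A\}.
\]
The next lemma is our only use of universality.

\begin{lem}\label{lem:univ}
Let $A\subseteq Q$ and $w:Q\to[0,\infty)$ be fixed. Then $\PP(M\in\Col_i(A))\le\delta|A|$ for each $M$, and
\[
\EE\sum_{M\in A\setminus\Col_i(A)}\Big(\sum_{M'\sim_iM}w(M')\Big)^2\le\delta\Big(\sum_{M\in Q}w(M)\Big)^2+\delta|A|\sum_{M\in Q}w(M)^2 .
\]
\end{lem}

\begin{proof}
The first claim is a union bound. For the second, expand the squares. Messages in $A\setminus\Col_i(A)$ have distinct values of $H_i$, so each ordered pair $(M',M'')$ occurs at most once. If $M'\ne M''$, it occurs only when $M'\sim_iM''$, which has probability at most $\delta$. If $M'=M''$, it occurs only when $M'$ collides with a member of $A$, which has probability at most $\delta|A|$.
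\end{proof}

We construct moves by induction on the set $I\subseteq[r]$ of lanes that they may use. Write $I-i$ for $I\setminus\{i\}$. For each $I$ we define sets $S_I\subseteq B_I\subseteq Q$ and a move $(X_I(M),K_I(M))$ for every $M\in Q\setminus S_I$. They will have three properties:
\begin{itemize}
\item they depend only on $(H_i)_{i\in I}$;
\item all pivots lie in lanes from $I$;
\item if $M\notin B_I$, then $X_I(M)=\emptyset$ and $M\in K_I(M)$.
\end{itemize}
Let $B_\emptyset=S_\emptyset=Q$. For $I=\{i\}$ let $B_I=Q$ and $S_I=\Col_i(Q)$, and give each $M\notin S_I$ the move $(\{z_i(M)\},\emptyset)$. For $|I|\ge2$ let
\[
B_I=\bigcap_{i\in I}B_{I-i}\ \cap\ \bigcup_{i\in I}\Col_i(B_{I-i}),
\qquad
S_I=B_I\cap\bigcup_{i\in I}\Col_i(S_{I-i}).
\]
For $M\notin S_I$ there are four cases. All choices, including the order of unions, are made by a fixed rule.
\begin{enumerate}
\item[(i)] $M\notin B_{I-i}$ for some $i\in I$. Keep the move of $M$ from $I-i$.
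\item[(ii)] $M\notin B_I$, but $M\in B_{I-i}$ for all $i\in I$. Then, for each $i\in I$, no $M'\sim_iM$ lies in $B_{I-i}$. Take distinct $a,b\in I$ and form the union of the sets $K_{I-i}(M')$ over $i\in\{a,b\}$ and $M'\sim_iM$. This union includes all these messages $M'$. If it does not include $M$, append $M$ with pivots $z_a(M),z_b(M)$. Call the result $K_I(M)$ and put $X_I(M)=\emptyset$.
\end{enumerate}
In the remaining cases $M\in B_I$, and we choose $i\in I$ with $M\in\Col_i(B_{I-i})$.
\begin{enumerate}
\item[(iii)] $M\notin S_{I-i}$. Keep the move of $M$ from $I-i$.
\item[(iv)] $M\in S_{I-i}$. As $M\notin S_I$, no $M'\sim_iM$ lies in $S_{I-i}$. Let $K_I(M)$ be the union of the sets $K_{I-i}(M')$ over $M'\sim_iM$. Let $X_I(M)$ be the symmetric difference of $\{z_i(M)\}$ and all the sets $X_{I-i}(M')$ with $M'\sim_iM$.
\end{enumerate}
Case (iv) gives a move because, for $P\notin K_I(M)$, the number of elements of $X_I(M)$ in $P$ is congruent modulo $2$ to
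$\mathbf 1\{z_i(P)=z_i(M)\}-\mathbf 1\{P\sim_iM\}=\mathbf 1\{P=M\}$.
The three properties follow by induction.

Put $x_I(M)=|X_I(M)|$ and $k_I(M)=|K_I(M)|$, with both equal to zero on $S_I$. We bound these two quantities in turn.

\begin{lem}\label{lem:k}
Each message lies in at most $(4r)^{|I|}$ of the sets $K_I(M)$. Moreover, $U_I=\sum_M(k_I(M)-1)_+^2$ satisfies $\EE\,U_I=O(\delta q^2)$.
\end{lem}

\begin{proof}
Both claims are trivial for $|I|\le1$. For $|I|\ge2$, a set $K_{I-i}(M')$ is used by at most three messages. It may be kept by $M'$. It may be used in case (ii) by a message that is the only member of $B_{I-i}$ containing $z_i(M')$. It may be used in case (iv) by a message that is the only member of $S_{I-i}$ containing $z_i(M')$. In addition, each message is appended at most once. The first claim follows from $1+3r(4r)^{|I|-1}\le(4r)^{|I|}$.

It follows that $\sum_Mk_{I-i}(M)=O(q)$. Also $\sum_Mk_{I-i}(M)^2\le2q+2U_{I-i}$. Cases (i) and (iii) contribute at most $\sum_iU_{I-i}$ to $U_I$. In cases (ii) and (iv), $k_I(M)-1$ is at most the total of one or two sums of the form $\sum_{M'\sim_iM}k_{I-i}(M')$. Here $M\in A\setminus\Col_i(A)$, with $A=B_{I-i}$ or $A=S_{I-i}$. Both $A$ and $k_{I-i}$ are independent of $H_i$, so Lemma \ref{lem:univ} applies conditionally on the other hash functions. Using $\delta q\le1$ we obtain
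\[
\EE\,U_I=O\Big(\delta q^2+\sum_{i\in I}\EE\,U_{I-i}\Big),
\]
and the second claim follows by induction.
\end{proof}

Let $s_j=\delta^{2^{j-r}-1}$ for $0\le j\le r$. Then $s_{j+1}=\delta s_j^2$, and
\[
s_0=q/\epsilon,\qquad s_{r-2}=\delta^{-3/4},\qquad s_{r-1}=\delta^{-1/2},\qquad s_r=1 .
\]
Put $W_I=\sum_Mx_I(M)^2$ and
\[
a_I=\min\Big\{1,\frac{|S_I|}{s_{|I|}}\Big\},\qquad
b_I=\min\Big\{1,\frac{|B_I|+W_I}{s_{|I|-1}}\Big\}\quad(I\ne\emptyset).
\]

\begin{lem}\label{lem:x}
We have $\EE\,a_I=O(\epsilon^2)$ for $|I|\ge1$, and $\EE\,b_I=O(\epsilon^2)$ for $|I|\ge2$.
\end{lem}

\begin{proof}
Let $\EE_i$ denote expectation over $H_i$ alone. For nonnegative random variables $Z_i$, subadditivity and concavity give
\begin{align}\label{eq:concave}
\EE\min\Big\{1,\sum_iZ_i\Big\}\le\sum_i\EE\min\{1,\EE_iZ_i\}.
\end{align}
Since $\EE_i|\Col_i(S_{I-i})|\le\delta|S_{I-i}|^2$, this yields $\EE\,a_I\le\sum_{i\in I}\EE\,a_{I-i}^2$. The first claim follows from $a_\emptyset=\epsilon$ and $a_J^2\le a_J$.

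Let $|I|\ge2$. We have $|B_I|+W_I=\sum_{M\in B_I}(1+x_I(M)^2)$. Charge each $M\in B_I$ to a lane $i$ with $M\in\Col_i(B_{I-i})$, using the lane chosen above if $M\notin S_I$. Fix $i$ and abbreviate $B_{I-i},S_{I-i},W_{I-i}$ to $B,S,W$. The values $x_{I-i}(M)$ are integers, so their sum is at most $W$. By Lemma \ref{lem:univ} we have the following bounds under $\EE_i$.
\begin{itemize}
\item The number of messages charged to $i$ has mean at most $\delta|B|^2$.
\item The sum of $x_I(M)^2$ over those in case (iii) has mean at most $\delta|B|W$.
\item In case (iv), $x_I(M)^2\le2+2(\sum_{M'\sim_iM}x_{I-i}(M'))^2$. So the sum over these messages has mean at most $2|S|+2\delta W^2+2\delta|S|W$.
\end{itemize}
As $|S|\le|B|$, the total is at most $2|S|+2\delta(|B|+W)^2$. Now (\ref{eq:concave}) gives
\[
\EE\,b_I\le2\sum_{i\in I}\EE\big[a_{I-i}+b_{I-i}^2\big].
\]
The second claim follows by induction, since $b_{\{i\}}\le2\epsilon$.
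\end{proof}

We can now build the resolution. By Lemma \ref{lem:x} and Markov's inequality, with probability $1-O(\epsilon^2)$ we have
\[
S_{[r]}=\emptyset,\qquad |B_{[r]}|+W_{[r]}\le\delta^{-1/2},\qquad |B_{[r]-i}|\le\delta^{-3/4}\quad\text{for all }i .
\]
For $r=2$ the last condition reads $q\le s_0$ and always holds. Suppose that these conditions are met.

Give each message its move for $I=[r]$, and put $V_0=V(B_{[r]})$. Let $z\in V(Q)\setminus V_0$ lie in lane $i$. Put $J=[r]-i$ if no message of $B_{[r]-i}$ contains $z$, and $J=[r]$ otherwise. In both cases no message of $B_J$ contains $z$. Let $K(z)$ be the union of the sets $K_J(M)$ over all $M$ containing $z$. This set is peelable and includes all those messages.

If $J=[r]-i$, then $K(z)$ has no pivot in lane $i$. So at most $\sum_i|B_{[r]-i}|\le r\delta^{-3/4}$ inputs satisfy $z\in D(K(z))$. By Lemma \ref{lem:k}, each message lies in at most $2r(4r)^r$ of the sets $K(z)$. We thus have a resolution, and its total cost is at most $b_{[r]}+U_{[r]}/N$. Lemmas \ref{lem:k} and \ref{lem:x} give
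\[
\EE\,\Phi(Q,H)=O(\epsilon^2+\delta q^2/N)=O(\epsilon^2),
\]
because $\delta q^2/N\le(\delta q)^2\le\epsilon^2$. This proves Theorem \ref{thm:hash}.

\section{Proof of Theorem \ref{thm:step}}\label{sec:step}

Write $M=M_t$, $Y=\sigma(M)$, $\nu=\nu_t$ and $p=p_t$. Probabilities in this section refer to the uniformly random solution $\sigma$. Delete the messages $M_{t+1},\dots,M_q$ and the inputs outside $V$ from all parts of the resolution. The result is a resolution of $\{M_1,\dots,M_t\}$, and no cost has increased.

Let $(X,K)$ be the move of $M$. Removing the pivots of $K$ from $X$ does not affect messages outside $K$, so we may assume that $X\cap D(K)=\emptyset$. Put $x=|X|$ and $k=|K|$. If $x$ or $k$ exceeds $\sqrt N$, then $c(M)\ge1/4$ and there is nothing to prove. So assume $x,k\le\sqrt N$, and let $\gamma_0=k(\eta+k/N)$. Considering $k\le1$ and $k\ge2$ separately, we get from (\ref{eq:params}) that
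\begin{align}\label{eq:gamma0}
\gamma_0^2=O\big(\eta^2+(k-1)_+^2/N\big).
\end{align}

We begin with two lemmas. The first reduces the problem to comparing $\nu$ with its shifts. The second says that the number of ways to fill in the pivots hardly depends on the required answers.

\begin{lem}\label{lem:shift}
Suppose that $\gamma\ge0$, $e(y,d)\ge0$ and
\begin{align}\label{eq:shift}
\nu(y+d)\ge(1-\gamma)\nu(y)-e(y,d)\qquad\text{for all }y\in\F,\ d\in\F\setminus\{0\}.
\end{align}
Then $h(\nu)\le2\gamma^2+2\bar e$, where $\bar e=N^{-1}\sum_{y}\sum_{d\ne0}e(y,d)$.
\end{lem}

\begin{proof}
We may assume $\gamma\le1$. By (\ref{eq:shift}), $(1-\gamma)\sqrt{\nu(y)}\le\sqrt{\nu(y+d)}+\sqrt{e(y,d)}$. If $\nu(y)>\nu(y+d)$, it follows that
$(\sqrt{\nu(y)}-\sqrt{\nu(y+d)})^2\le2\gamma^2\nu(y)+2e(y,d)$.
By symmetry these pairs account for half of the sum below, so
\[
2h(\nu)\le2-2(1-h(\nu))^2=\frac1N\sum_{y,d}\Big(\sqrt{\nu(y)}-\sqrt{\nu(y+d)}\Big)^2\le4\gamma^2+4\bar e .\qedhere
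\]
\end{proof}

\begin{lem}\label{lem:count}
For each peelable set $L$ there is a number $\Lambda(L)>0$ with the following property. Let $|L|\le\ell\le3\sqrt N$. Let $\tau$ be an assignment on $V\setminus D(L)$, and let $R_i\supseteq\tau(V_i\setminus D(L))$ be subsets of $\F$. Suppose that some balanced assignment $\sigma_0$ on $V$ satisfies $|R_i\mathbin{\triangle}\sigma_0(V_i)|\le\ell$ for all $i\in[r]$. Prescribe an arbitrary sum for each message of $L$.

Then the number of assignments on $V$ that extend $\tau$, have the prescribed sums, and give the pivots of each lane $i$ values outside $R_i$, is
\[
\Lambda(L)\exp\big(O(|L|(\eta+\ell/N))\big)=\Theta(\Lambda(L)).
\]
Only $O(\Lambda(L)/N)$ of them take a given value at a given pivot.
\end{lem}

\begin{proof}
Process the messages of $L$ in reverse order. When we reach a message $P$, its two pivots have no values yet. Its other inputs do have values, since $P$ contains no pivot of an earlier message.

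Let the pivots of $P$ lie in lanes $a$ and $b$. Their values must have some given sum $\lambda$. They must also avoid the sets $R'_a$ and $R'_b$, obtained from $R_a$ and $R_b$ by adding the values already given to pivots in those lanes. The number of choices is
\[
N-|R'_a|-|R'_b|+|R'_a\cap(R'_b+\lambda)|
=N\Big(1-\frac{|V_a|}N\Big)\Big(1-\frac{|V_b|}N\Big)+O(\eta N+\ell),
\]
because $\sigma_0$ is balanced and $|R'_i\mathbin{\triangle}\sigma_0(V_i)|\le2\ell$. The main term is at least $N/4$ and the error is $O(\sqrt N)$. Taking $\Lambda(L)$ to be the product of the main terms proves the first claim. If the value of one pivot is prescribed, then one step has at most one choice, and the second claim follows.
\end{proof}

Suppose first that $M\in K$. Let $\tau$ be the restriction of a balanced solution to $V\setminus D(K)$. The equations of the messages outside $K$ involve only $\tau$. Apply Lemma \ref{lem:count} with $R_i=\tau(V_i\setminus D(K))$ and $\ell=k$. For every $y$, the number of solutions that extend $\tau$ and have $Y=y$ is $\Lambda(K)e^{O(\gamma_0)}$. Summing over $\tau$, we obtain (\ref{eq:shift}) with $\gamma=O(\gamma_0)$ and $e(y,d)=\PP(Y=y,\ \sigma\text{ not balanced})$. Here $\bar e\le p$, so the theorem follows from Lemma \ref{lem:shift} and (\ref{eq:gamma0}).

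For the rest of the proof let $M\notin K$. Then $M$ contains an odd number of elements of $X$, so $x\ge1$. We shall add $d$ to the values on $X$. If a new value is already taken by another input $z$, we swap the two values and use $K(z)$ to restore the answers that involve $z$.

Let $X^+$ consist of $X$ and the $r$ inputs of $M$, and note that $X^+\cap D(K)=\emptyset$. The inputs that we do not swap form the set
\[
\mathcal E=V_0\cup X^+\cup D(K)\cup\big\{z\in V\setminus V_0:\ |K(z)|>\sqrt N\ \text{ or }\ D(K(z))\cap X^+\ne\emptyset\big\}.
\]
Each message lies in $O(1)$ of the sets $K(z)$, so
\begin{align}\label{eq:total}
\sum_{z\in V\setminus V_0}|K(z)|=O(q).
\end{align}
Hence only $O(q/\sqrt N)=O(\delta^{-1/2})$ of these sets are larger than $\sqrt N$. If an input is a pivot of $K(z)$, then every message containing it lies in $K(z)$. So each element of $X^+$ is a pivot of $O(1)$ of the sets $K(z)$. Therefore $|\mathcal E|=O(\delta^{-1/2}+x+k)$, and since $1/N\le\delta$,
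\begin{align}\label{eq:exc}
|\mathcal E|/N=O(\delta^{1/2}).
\end{align}

Fix $y\in\F$ and $d\ne0$. The \emph{partner} of $u\in X$ under $\sigma$ is the input $z\in V$ in the lane of $u$ with $\sigma(z)=\sigma(u)+d$, if there is one. Let $\mathcal B$ be the event that $Y=y$ and $\sigma$ is balanced.

\begin{lem}\label{lem:spread}
Let $u,u'\in X$ and $z\in V\setminus\mathcal E$. Then
\[
\PP(\mathcal B,\ z\text{ is the partner of }u)=O(\nu(y)/N).
\]
If in addition $z\notin D(K(z))$ and $z'\in D(K(z))$, then
\[
\PP(\mathcal B,\ z\text{ is the partner of }u,\ z'\text{ is the partner of }u')=O(\nu(y)/N^2).
\]
\end{lem}

\begin{proof}
Condition on the values of $\sigma$ outside $D(K(z))\cup\{z\}$. Since $z\notin\mathcal E$, this fixes $\sigma$ on $X^+$, and hence fixes $Y$, $\sigma(u)$ and $\sigma(u')$. Every equation that involves an unfixed input belongs to a message of $K(z)$. We need only consider fixed values that have $Y=y$ and extend to some balanced solution. Then Lemma \ref{lem:count} applies to $L=K(z)$ with $\ell=|K(z)|+2$.

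If $z$ is a pivot of $K(z)$, the lemma shows that $\sigma(z)$ takes any given value with conditional probability $O(1/N)$. Otherwise $\sigma(z)$ can be any value not used by the fixed inputs of its lane, and there are at least $N/2$ such values. Each has $\Theta(\Lambda(K(z)))$ completions, of which $O(\Lambda(K(z))/N)$ take a given value at $z'$. Both bounds follow.
\end{proof}

Let $\varphi$ be the partial map that sends elements of $X$ to their partners. Let $Z$ be its image, and let $m=\sum_{z\in Z\setminus\mathcal E}|K(z)|$. Call $\varphi$ \emph{regular} if
\[
Z\cap\mathcal E=\emptyset,\qquad Z\cap D(K(z))=\emptyset\ \text{ for all }z\in Z,\qquad m\le\sqrt N .
\]

\begin{lem}\label{lem:switch}
There is a constant $C$, depending only on $r$, such that
\[
\nu(y+d)\ge\EE\Big[\mathbf 1\{\mathcal B,\ \varphi\text{ regular}\}\Big(1-C\gamma_0-C\,\frac{x+m}{\sqrt N}\Big)\Big].
\]
\end{lem}

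\begin{proof}
Fix a regular map $\varphi$. The set $L=K\cup\bigcup_{z\in Z}K(z)$ is peelable and $|L|\le k+m$. Its set of pivots $D$ is disjoint from $X^+\cup Z$, by regularity and the definition of $\mathcal E$. In particular $M\notin L$. For an assignment $\tau$ on $V\setminus D$, let $\Omega(\varphi,\tau)$ be the set of solutions that extend $\tau$ and have partner map $\varphi$.

Suppose that $\Omega(\varphi,\tau)$ contains a solution $\sigma_0\in\mathcal B$. Let $\tau'$ be obtained from $\tau$ by adding $d$ on $X\cup Z$. This swaps the value of each $u\in X$ with that of its partner, or moves it to an unused value if $u$ has no partner. So $\tau'$ is an assignment.

A message outside $L$ contains no element of $D\cup Z$, and it contains an odd number of elements of $X$ exactly when it is $M$. Thus $\tau'$ satisfies the equations of all earlier messages outside $L$, and $\tau'(M)=y+d$.

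Put $R_i=\tau(V_i\setminus D)\cup\tau'(V_i\setminus D)$. This set consists of $\tau(V_i\setminus D)$ and the values $\tau(u)+d$, where $u$ ranges over the elements of $X$ in lane $i$ without a partner. The same description holds with $\tau'$ in place of $\tau$. Consequently, a solution extending $\tau$ or $\tau'$ has partner map $\varphi$ exactly when its values at the pivots of each lane $i$ avoid $R_i$. Lemma \ref{lem:count}, with $\ell=k+m+x$, therefore counts both $\Omega(\varphi,\tau)$ and $\Omega(\varphi,\tau')$. Since $k,m,x\le\sqrt N$ and $\eta\le N^{-1/2}$,
\[
(k+m)\Big(\eta+\frac{k+m+x}N\Big)\le\gamma_0+\frac{x+5m}{\sqrt N}.
\]
It follows that
\[
|\Omega(\varphi,\tau')|\ge|\Omega(\varphi,\tau)|\,\exp\Big(-C\gamma_0-C\,\frac{x+m}{\sqrt N}\Big).
\]

All solutions in $\Omega(\varphi,\tau')$ have $Y=y+d$. Such a solution determines $\varphi$, hence $D$ and $\tau'$, and hence $\tau$. So the sets $\Omega(\varphi,\tau')$ arising from different pairs $(\varphi,\tau)$ are disjoint. Summing over these pairs, dividing by the number of solutions and using $e^{-s}\ge1-s$ proves the lemma.
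\end{proof}

It remains to bound the loss in Lemma \ref{lem:switch}. Let $n_1$ be the number of $z\in Z\setminus\mathcal E$ with $z\in D(K(z))$. Let $n_2$ be the number of pairs $(z,z')$ with $z\in Z\setminus\mathcal E$, $z\notin D(K(z))$ and $z'\in Z\cap D(K(z))$. If $Z\cap\mathcal E=\emptyset$ and $\varphi$ is not regular, then $n_1+n_2+m/\sqrt N\ge1$. Define
\[
e(y,d)=\PP(Y=y,\ \sigma\text{ not balanced})+\PP(Y=y,\ Z\cap\mathcal E\ne\emptyset).
\]
Lemma \ref{lem:switch} then gives
\[
\nu(y+d)\ge\nu(y)-e(y,d)-C\Big(\gamma_0+\frac x{\sqrt N}\Big)\nu(y)
-\EE\Big[\mathbf 1_{\mathcal B}\Big(n_1+n_2+\frac{(C+1)m}{\sqrt N}\Big)\Big].
\]
By Lemma \ref{lem:spread}, (\ref{eq:total}) and the definition of a resolution,
\[
\EE[\mathbf 1_{\mathcal B}\,n_1]=O\Big(\frac{x\delta^{-3/4}}N\Big)\nu(y),\quad
\EE[\mathbf 1_{\mathcal B}\,n_2]=O\Big(\frac{x^2q}{N^2}\Big)\nu(y),\quad
\EE[\mathbf 1_{\mathcal B}\,m]=O\Big(\frac{xq}N\Big)\nu(y).
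\]
We have $x\le\sqrt N$, $q\le N$ and $1/N\le\delta\le1$. So (\ref{eq:shift}) holds with
\[
\gamma=O(\gamma_0+x\delta^{1/4}).
\]
For each solution, each $u\in X$ and each $z\in\mathcal E$, at most one value of $d$ makes $z$ the partner of $u$. With (\ref{eq:exc}) this gives
\[
\bar e\le p+x|\mathcal E|/N=p+O(x\delta^{1/2}).
\]
Lemma \ref{lem:shift} and (\ref{eq:gamma0}) now yield
\[
h(\nu)=O\big(p+\eta^2+(k-1)_+^2/N+x^2\delta^{1/2}\big)=O\big(p+\eta^2+c(M)\big).
\]
This proves Theorem \ref{thm:step}, and with it Theorem \ref{thm:main}.

\section{Conclusion}\label{sec:concl}

With $O(2^{-n})$-almost universal hash functions, hash-then-sum with $r$ independent permutations is secure against adaptive adversaries up to order $2^{(1-2^{-r})n}$ queries, and polynomial hashing shows that this order is best possible. For $r=2$ this is the threshold of \cite{LNS18, KLL20}. For every $r\ge3$ it improves the exponent $r/(r+1)$ of \cite{IM16}.

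Our bound locates the threshold but does not give the exact advantage below it, and for small $q$ the bound of \cite{IM16} is stronger. We have not optimized $C_r$, so concrete parameters would need a more careful computation. The attack is optimal in queries only, since it searches over all hash keys. Finally, the proof uses the independence of the lanes throughout, and we do not know whether the same threshold holds when they share one permutation.

\begin{thebibliography}{CDNPS23}

\bibitem[BHKN13]{BHKN13} I.~Berman, I.~Haitner, I.~Komargodski and M.~Naor, \emph{Hardness-preserving reductions via cuckoo hashing}, TCC 2013; arXiv:2105.01409.

\bibitem[BK90]{BK90} A.~Z.~Broder and A.~R.~Karlin, \emph{Multilevel adaptive hashing}, SODA 1990.

\bibitem[CDNPS23]{CDNPS23} B.~Cogliati, A.~Dutta, M.~Nandi, J.~Patarin and A.~Saha, \emph{Proof of mirror theory for a wide range of $\xi_{\max}$}, EUROCRYPT 2023.

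\bibitem[DHT17]{DHT17} W.~Dai, V.~T.~Hoang and S.~Tessaro, \emph{Information-theoretic indistinguishability via the chi-squared method}, CRYPTO 2017.

\bibitem[DDNP18]{DDNP18} N.~Datta, A.~Dutta, M.~Nandi and G.~Paul, \emph{Double-block hash-then-sum: a paradigm for constructing BBB secure PRF}, IACR Trans. Symmetric Cryptol. 2018, no.~3.

\bibitem[Din24]{Din24} I.~Dinur, \emph{Tight indistinguishability bounds for the XOR of independent random permutations by Fourier analysis}, EUROCRYPT 2024.

\bibitem[Ebe17]{Ebe17} S.~Eberhard, \emph{More on additive triples of bijections}, arXiv:1704.02407.

\bibitem[FHQR24]{FHQR24} D.~J.~Foster, Y.~Han, J.~Qian and A.~Rakhlin, \emph{Online estimation via offline estimation: an information-theoretic framework}, NeurIPS 2024.

\bibitem[Hoe63]{Hoe63} W.~Hoeffding, \emph{Probability inequalities for sums of bounded random variables}, J. Amer. Statist. Assoc. 58 (1963), 13--30.

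\bibitem[IM16]{IM16} T.~Iwata and K.~Minematsu, \emph{Stronger security variants of GCM-SIV}, IACR Trans. Symmetric Cryptol. 2016, no.~1, 134--157.

\bibitem[Jay09]{Jay09} T.~S.~Jayram, \emph{Hellinger strikes back: a note on the multi-party information complexity of AND}, APPROX--RANDOM 2009.

\bibitem[KLL20]{KLL20} S.~Kim, B.~Lee and J.~Lee, \emph{Tight security bounds for double-block hash-then-sum MACs}, EUROCRYPT 2020.

\bibitem[LNS18]{LNS18} G.~Leurent, M.~Nandi and F.~Sibleyras, \emph{Generic attacks against beyond-birthday-bound MACs}, CRYPTO 2018.

\bibitem[Luc00]{Luc00} S.~Lucks, \emph{The sum of PRPs is a secure PRF}, EUROCRYPT 2000.

\bibitem[Yas10]{Yas10} K.~Yasuda, \emph{The sum of CBC MACs is a secure PRF}, CT-RSA 2010.

\end{thebibliography}

\end{document}
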